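\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\divisor}{div}

\title{Calabi-Yau varieties of large index via smooth blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A normal projective variety $X$ is {\it Calabi-Yau} when $K_X$ is torsion in the divisor class group, and the order of $K_X$ is then the {\it index} of $X$. The same terms apply to a pair $(X,D)$, with $K_X+D$ in place of $K_X$. The Index Conjecture asks for a bound on the index in each dimension when the singularities are mild; a proof for finite sets of coefficients has been announced in \cite{OpenAI}.

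Esser, Totaro, and Wang showed that any such bound must be at least doubly exponential in the dimension. Let $s_0,s_1,s_2,\ldots=2,3,7,43,\ldots$ be Sylvester's sequence, in which $s_n=s_0\cdots s_{n-1}+1$. Their main theorem provides a terminal Calabi-Yau $n$-fold of index $(s_{n-1}-1)(2s_{n-1}-3)$ for every $n\geq 1$ \cite[Theorem 1.2]{ETW}. They conjecture that no terminal example does better. Singh later proved that the variety can be taken to be smooth \cite[Theorem 1.1]{Singh}. We give a short, elementary proof of the theorem in this stronger form.

\begin{theorem}[Corollary \ref{variety}]
\label{main}
In every dimension $n\geq 1$, there is a smooth (hence terminal) complex projective Calabi-Yau variety of index $(s_{n-1}-1)(2s_{n-1}-3)$. This number exceeds $2^{2^{n-1}}$ when $n\geq 2$.
\end{theorem}

The companion result for pairs \cite[Theorem 1.3]{ETW}, whose original proof is already elementary, comes out along the way. A coefficient is {\it standard} if it equals $1-1/b$ for a positive integer $b$.

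\begin{theorem}[Corollary \ref{pair}]
\label{mainpair}
In every dimension $n\geq 1$, there is a complex klt Calabi-Yau pair with standard coefficients whose index is $(s_n-1)(2s_n-3)>2^{2^n}$.
\end{theorem}

The difficulty in Theorem \ref{main} is to compactify the affine hypersurface
\begin{equation}
\label{affine}
1+x_0^{2}+x_1^{3}+\cdots+x_{n-1}^{s_{n-1}}+y^{2s_n-3}=0
\end{equation}
so that the diagonal symmetries extend, the canonical bundle is trivial, and the singularities are at worst terminal. Both earlier proofs start with a singular compactification in a weighted projective space and then improve its singularities. Esser, Totaro, and Wang take an equivariant resolution and run an equivariant minimal model program, which rests on \cite{BCHM}. Singh constructs a regular unimodular triangulation of a lattice simplex, deduces a projective crepant resolution of the weighted projective space, and uses that to resolve the hypersurface.

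We build a smooth ambient space directly, by induction on dimension, starting from a point. The inductive step forms a fiber bundle over $\PP^1$ whose fiber is the previous space. On this bundle, the relevant anticanonical system has a very simple base scheme: a divisor in a single fiber. Blowing up the components of that divisor, one at a time, removes the base points and keeps the system anticanonical. Bertini's theorem on one further bundle then gives the compactification of \eqref{affine}. Thus we need no minimal model program, resolution of singularities, or triangulation. Smoothness and projectivity of the ambient spaces are automatic, because we only form bundles and blow up smooth subvarieties.

Several ingredients come from earlier work. The hypersurface \eqref{affine}, its symmetry group, and the final step of multiplying by an elliptic curve are taken from \cite[Propositions 3.6 and 3.7, Corollary 4.1]{ETW}. Blowing up smooth base components of codimension $2$ is a familiar device; Przyjalkowski uses it to compactify Landau-Ginzburg models \cite{Prz}. Our bundles are in the spirit of Hunt and Schimmrigk's twist map \cite{HS}, and the last of them corresponds to Singh's reduction from his simplex to a hyperplane section of it. Finally, our induction is a geometric counterpart of triangulating Sylvester simplices by means of the chimney polytopes of \cite{HPPS}, as Caicedo, Castillo, Juhnke, and Poullot do \cite{CCJP}. The contribution of this note is the inductive construction in Proposition \ref{compactification}, which replaces that combinatorics by the computation of one ideal. No result of these papers is used in the proofs.

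\section{Notation and background}
\label{notation}

All varieties are complex. For $n\geq 0$, put $N=s_n-1=s_0\cdots s_{n-1}$ (so $N=1$ if $n=0$). The numbers $s_0,\ldots,s_{n-1},2N-1$ are pairwise coprime. Summing the identities $1/s_i=1/(s_i-1)-1/(s_{i+1}-1)$ gives
\begin{equation}
\label{sylvester}
\sum_{i=0}^{n-1}\frac{N}{s_i}=N-1.
\end{equation}
Since $s_1-1=2$ and $s_{i+1}-1>(s_i-1)^2$, we also have
\begin{equation}
\label{growth}
(s_n-1)(2s_n-3)=N(2N-1)>N^2\geq 2^{2^n}\qquad\text{for } n\geq 1.
\end{equation}

By a {\it toric compactification} of $\A^n$ we mean a smooth projective variety $T$ containing $\A^n$ as a dense open subset, such that the coordinatewise action of $(\C^*)^n$ extends to $T$. We use two textbook facts about smooth projective toric varieties \cite[sections 3.1 and 3.4]{Fulton}. First, every invariant irreducible closed subvariety is smooth, being locally a coordinate subspace. Second, there is an equivariant embedding into a projective space on which the torus acts diagonally.

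Let $x_0,\ldots,x_{n-1}$ be the coordinates on $\A^n$, and let
$$\theta_n=(dx_0\wedge\cdots\wedge dx_{n-1})^{-1},$$
viewed as a rational section of $-K_T$. A finite set $M$ of monomials is {\it anticanonical on $T$} if the sections $f\theta_n$ for $f\in M$ are regular on $T$. The {\it base scheme} of $M$ is then the scheme of common zeros of these sections. It is torus-invariant, since each section is an eigenvector, and it is disjoint from $\A^n$ if $1\in M$. We call $M$ {\it free on $T$} if it is anticanonical with empty base scheme.

The index of a quotient is computed by the following standard lemma.

\begin{lemma}
\label{quotient}
Let $Y$ be a smooth projective variety with a nowhere vanishing regular form $\omega$ of top degree. Suppose that the group $\mu_m$ of $m$th roots of unity acts on $Y$ with $\zeta^*\omega=\zeta\omega$ for all $\zeta\in\mu_m$. Let $q\colon Y\to X=Y/\mu_m$ be the quotient. Let $D=\sum_P(1-1/b_P)P$, where $b_P$ is the ramification index of $q$ over the prime divisor $P$. Then $(X,D)$ is a klt Calabi-Yau pair of index $m$. If the action is free, then $X$ is smooth and $D=0$.
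\end{lemma}

\begin{proof}
Pullback identifies the rational $r$-canonical forms $\eta$ on $X$ with the invariant ones on $Y$, and $\divisor(q^*\eta)=q^*(\divisor(\eta)+rD)$ by the Hurwitz formula. So $r(K_X+D)\sim 0$ if and only if $Y$ has an invariant $r$-canonical form with no zeros or poles. Any form with no zeros or poles is a constant multiple of $\omega^{\otimes r}$, which is invariant exactly when $m$ divides $r$. Hence the index is $m$.

If the action is free, then $q$ is \'etale, which gives the last assertion. In general, for a finite surjection $q$ of normal varieties with $K_Y=q^*(K_X+D)$, the pair $(X,D)$ is klt if and only if $Y$ is \cite[Proposition 5.20]{KM}.
\end{proof}

\section{Toric compactifications of affine space}
\label{toricsection}

The aim of this section is the following statement.

\begin{proposition}
\label{compactification}
For every $n\geq 0$, the set $M_n=\{1,x_0^{s_0},\ldots,x_{n-1}^{s_{n-1}}\}$ is free on some toric compactification $T_n$ of $\A^n$.
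\end{proposition}

We first show how to remove a base scheme that is a divisor inside a divisor.

\begin{lemma}
\label{blowup}
Let $M$ be a finite set of monomials that contains $1$ and is anticanonical on a toric compactification $B$ of $\A^n$. Suppose that the base scheme of $M$ is an effective divisor $C$ on a smooth prime divisor $F\subset B$. Then $M$ is free on some toric compactification of $\A^n$.
\end{lemma}

\begin{proof}
We use induction on the sum of the coefficients of $C$. If $C=0$, we are done. Otherwise, write $C=S+C'$ with $S$ prime and $C'$ effective. As a component of the base locus, $S$ is torus-invariant, hence smooth, and it is disjoint from $\A^n$. So the blow-up $\pi\colon B'\to B$ along $S$ is again a toric compactification of $\A^n$. The strict transform $F'$ of $F$ maps isomorphically to $F$.

Near a point of $S$, choose local coordinates $u,w,\ldots$ with $F=\{u=0\}$ and $S=\{u=w=0\}$. The base ideal is $(u,wh)$, where $h$ restricts to a local equation of $C'$ on $F$. Since $S$ has codimension $2$, we have $-K_{B'}=\pi^*(-K_B)-R$, where $R$ is the exceptional divisor. Thus the local functions representing our sections on $B'$ are the old ones divided by an equation of $R$. In the two charts of the blow-up, they generate
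$$u^{-1}(u,uw'h)=(1)\quad\text{where } w=uw',\qquad w^{-1}(wu',wh)=(u',h)\quad\text{where } u=wu'.$$
Here $F'$ misses the first chart and is given by $u'=0$ in the second. So $M$ is anticanonical on $B'$, and its base scheme is the divisor $C'$ on $F'\cong F$. The inductive hypothesis now applies.
\end{proof}

Next we describe the bundles. Suppose that $T_n$ has been constructed, put $N=s_n-1$, and let $k$ be $1$ or $2$. Take two copies $U$ and $U'$ of $T_n\times\A^1$, with coordinates $(x,y)$ and $(z,u)$ on their open subsets $\A^n\times \A^1$. Glue $\{y\neq 0\}\subset U$ to $\{u\neq 0\}\subset U'$ by
\begin{equation}
\label{gluing}
y=u^{-1},\qquad x_i=u^{-kN/s_i}z_i\quad (0\leq i<n).
\end{equation}
This makes sense on all of $T_n$, since for each $u\neq 0$ it is the action of an element of the torus. The result is a $T_n$-bundle $B_k\to\PP^1$. To see that $B_k$ is projective, embed $T_n$ equivariantly in a projective space; the same gluing then embeds $B_k$ in the projectivization of a sum of line bundles on $\PP^1$. The action of $(\C^*)^{n+1}$ on $U$ extends to $U'$ by \eqref{gluing}. So $B_k$ is a toric compactification of $\A^{n+1}\subset U$, with $y$ as the last coordinate.

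Put $\theta'=-(dz_0\wedge\cdots\wedge dz_{n-1}\wedge du)^{-1}$. By \eqref{gluing} and \eqref{sylvester}, we have $\theta_{n+1}=u^{k(N-1)+2}\theta'$. Therefore
\begin{equation}
\label{transition}
x_i^{s_i}\theta_{n+1}=u^{2-k}z_i^{s_i}\theta',\qquad y^j\theta_{n+1}=u^{k(N-1)+2-j}\theta'.
\end{equation}
The freeness of $M_n$ on $T_n$ has a consequence on each chart.
\begin{enumerate}
\item[(a)] On $U$, the sections $x_i^{s_i}\theta_{n+1}$ and $y^j\theta_{n+1}$ for $j\geq 0$ are regular. The sections $f\theta_{n+1}$ for $f\in M_n$ already have no common zero there.
\item[(b)] On $U'$, trivialize $-K$ by a local generator of $-K_{T_n}$ wedged with $\partial/\partial u$. Then $\theta'$ and $z_i^{s_i}\theta'$ become regular functions $g$ and $g_i$ that do not depend on $u$, and $(g,g_0,\ldots,g_{n-1})=(1)$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{compactification}]
Let $T_0$ be a point. Given $T_n$, form the bundle $B_1$ and write $x_n=y$, so that $M_{n+1}=M_n\cup\{y^{N+1}\}$. By \eqref{transition} with $k=1$, the sections attached to $1$, $x_i^{s_i}$ (for $i<n$), and $y^{N+1}$ are given on $U'$ by
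$$u^{N+1}g,\qquad ug_i,\qquad g.$$
Together with (a), this shows that $M_{n+1}$ is anticanonical on $B_1$, with no base points in $U$. By (b), its base ideal on $U'$ is
$$(g,ug_0,\ldots,ug_{n-1})=(g)+u\cdot(g,g_0,\ldots,g_{n-1})=(g,u).$$
So the base scheme is a divisor on the fiber $F=\{u=0\}\cong T_n$, namely the divisor of zeros of $\theta_n$. Lemma \ref{blowup} provides $T_{n+1}$.
\end{proof}

For example, $T_1=\PP^1$, on which $\theta_1$ has a double zero at infinity. The next bundle is the Hirzebruch surface $\mathbb{F}_1$, and $T_2$ is obtained from it by two point blow-ups.

\section{Calabi-Yau pairs of large index}
\label{pairsection}

The induction used the bundle $B_1$. The Calabi-Yau hypersurface lies in $B_2$.

\begin{theorem}
\label{hypersurface}
Let $n\geq 1$ and $m=(s_n-1)(2s_n-3)$. There is a smooth projective $n$-fold $Z$ with a nowhere vanishing regular $n$-form $\omega$ and an action of $\mu_m$ such that $\zeta^*\omega=\zeta\omega$ for all $\zeta\in\mu_m$.
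\end{theorem}

\begin{proof}
Form the bundle $B_2$ with fiber $T_n$, and consider the polynomials
$$f=a+by^{2N-1}+\sum_{i=0}^{n-1}c_ix_i^{s_i},\qquad a,b,c_i\in\C.$$
By (a), the sections $f\theta_{n+1}$ are regular on $U$ and have no common zero there. By \eqref{transition} with $k=2$, they are given on $U'$ by the regular functions
\begin{equation}
\label{local}
(au^{2N}+bu)g+\sum_{i=0}^{n-1}c_ig_i.
\end{equation}
At a base point of this linear system, $ug$ and all the $g_i$ vanish. So $g\neq 0$ there by (b), and $u=0$. The derivative of \eqref{local} with respect to $u$ at such a point is $bg$. Thus every member with $b\neq 0$ is smooth along the base locus. By Bertini's theorem \cite[Corollary III.10.9 and Remark III.10.9.2]{Hartshorne}, a general member is also smooth away from the base locus. The members with all coefficients nonzero form a single orbit of the torus, and so all of them are smooth.

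Take all coefficients equal to $1$. Then $f$ is irreducible, because it is the sum of $x_0^2$ and a polynomial in the other variables that has odd degree in $y$. Let $Z\subset B_2$ be the closure of $\{f=0\}\subset \A^{n+1}$. This is a connected component of the smooth divisor $\{f\theta_{n+1}=0\}$. The rational form
$$(f\theta_{n+1})^{-1}=\frac{dx_0\wedge\cdots\wedge dx_{n-1}\wedge dy}{f}$$
on $B_2$ has simple poles along that divisor and no other zeros or poles. So its residue $\omega$ along $Z$ is a nowhere vanishing regular $n$-form.

The subgroup $G=\mu_{s_0}\times\cdots\times\mu_{s_{n-1}}\times\mu_{2N-1}$ of the torus fixes $f$. Hence it acts on $Z$, and it multiplies $\omega$ by the determinant of its action on $\A^{n+1}$. The factors of $G$ have pairwise coprime orders with product $N(2N-1)=m$. So the determinant is an isomorphism $G\to\mu_m$, which gives the required action.
\end{proof}

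\begin{corollary}
\label{pair}
For $n\geq 1$, the quotient $Z/\mu_m$ with its branch divisor is an $n$-dimensional klt Calabi-Yau pair with standard coefficients and index $(s_n-1)(2s_n-3)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{quotient} to $Z$.
\end{proof}

With \eqref{growth}, this proves Theorem \ref{mainpair}.

\begin{remark}
For $n=1$, $Z$ is the elliptic curve $1+x_0^2+y^3=0$ with its automorphism of order $6$. For $n=2$, the equation in the coordinates of $U'$ is $z_0^2+z_1^3+u+u^{12}=0$, and $Z$ is Kondo's K3 surface with an automorphism of order $66$ \cite{Kondo}.
\end{remark}

\section{Smooth Calabi-Yau varieties of large index}

As in \cite[Corollary 4.1]{ETW}, an elliptic curve makes the action free, at the cost of one dimension.

\begin{corollary}
\label{variety}
For every $n\geq 1$, there is a smooth projective Calabi-Yau $n$-fold of index $m=(s_{n-1}-1)(2s_{n-1}-3)$.
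\end{corollary}

\begin{proof}
Let $E$ be an elliptic curve. If $n=1$, then $m=1$, and $E$ itself is an example. For $n\geq 2$, take $Z$ and $\omega$ from Theorem \ref{hypersurface} in dimension $n-1$. Embed $\mu_m$ in the torsion subgroup of $E$, and let it act on $E$ by translation. This action is free and preserves a nonzero regular $1$-form $\alpha$. So the diagonal action on $Z\times E$ is free, and $\zeta\in\mu_m$ multiplies the nowhere vanishing form $\omega\wedge\alpha$ by $\zeta$. By Lemma \ref{quotient}, $(Z\times E)/\mu_m$ is a smooth projective Calabi-Yau $n$-fold of index $m$.
\end{proof}

With \eqref{growth}, this proves Theorem \ref{main}. The indices in dimensions $1,2,3,4$ are $1,6,66,3486$.

\end{document}
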